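# Hermitian triples of Dynkin type without Coxeter functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kruglyak, Popovych and Samoilenko classified the irreducible non-degenerate \*-representations of the algebras $\mathcal P_{\alpha,\beta,\delta,\gamma}$ attached to Dynkin graphs. Their answer consists of seventeen systems of inequalities, obtained by iterating Coxeter functors. We give a short self-contained proof in which one sign rule produces all seventeen systems. It rests on a trace identity, a second-derivative test, and the observation that a cone containing no line can contain at most one orthant.

## 1. The theorem

Fix positive integers $p_1,p_2,p_3$, not all equal to $1$, with $\sum 1/p_i>1$. The star with arms of lengths $p_i-1$ is then a Dynkin graph with $N=\sum p_i-2$ vertices. Up to order, there are three possibilities:

- some $p_i=1$ (type $A$);
- $p=(2,r,2)$ (type $D$);
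- $p=(3,r,2)$ with $r=3,4,5$ (types $E_6,E_7,E_8$).

Take parameters $\alpha_1>\dots>\alpha_{p_1}=0$, $\ \beta_1>\dots>\beta_{p_2}=0$, $\ \delta_1>\dots>\delta_{p_3}=0$ and $\gamma$. Collect them in a three-row array $x$:
$$x_{1j}=\alpha_j,\qquad x_{2j}=\beta_j,\qquad x_{3j}=\delta_j-\gamma .$$

For any real array $x$ of this shape, an **$x$-triple** on a nonzero Hilbert space is a triple
$$A_i=\sum_j x_{ij}P_{ij}\qquad(i=1,2,3),$$
where for each $i$ the $P_{ij}$ are mutually orthogonal projections with sum $I$. Put $S_A=A_1+A_2+A_3$, and call $A$ a **solution** if $S_A=0$. It is **irreducible** if the $A_i$ have no common nontrivial closed invariant subspace.

For the array above, solutions are the same thing as \*-representations of $\mathcal P_{\alpha,\beta,\delta,\gamma}$. The representation is **non-degenerate** if all $P_{ij}\ne0$.

Let $L$ be the lattice of integer arrays $e=(e_{ij})$ whose three rows have the same sum $|e|$. It has rank $N$. A **type** is a nonzero element of $L$ with nonnegative entries. A finite-dimensional triple has the type $e_{ij}=\operatorname{rank}P_{ij}$, and
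$$\operatorname{tr}S_A=x(e):=\sum x_{ij}e_{ij}.$$

A **root** is a type with $\sum e_{ij}^2=|e|^2+2$. Lemma 1 shows that the roots are the types whose nonzero entries, up to order, form one of six patterns:
$$
\begin{gathered}
(1,1,1),\quad(11,11,11),\quad(111,111,21),\quad(211,1111,22),\\
(221,11111,32),\quad(222,21111,33).
\end{gathered}\tag{1}
$$
So roots without zero entries exist only for $D_4,E_6,E_7,E_8$, which have $1,2,3,11$ of them respectively. For such a root $d$, define an array $\rho$ by
$$\rho_{ij}=\sum_{k>j}d_{ik}-\sum_{k<j}d_{ik}.$$
This is the number of eigenvalues of $A_i$ below $x_{ij}$ minus the number above it.

**Theorem.** *Let $x$ have strictly decreasing rows.*

**(a)** *Every irreducible solution is finite-dimensional. Its type is a root, and determines it up to unitary equivalence.*

**(b)** *Let $d$ be a root without zero entries. An irreducible solution of type $d$ exists if and only if $x(d)=0$ and*
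$$\rho(e)\,x(e)>0\quad\text{whenever } e \text{ and } d-e \text{ are roots and } \rho(e)=\pm1. \tag{2}$$

**(c)** *The solution in (b) can be constructed from three generic flags by solving two linear systems and taking one matrix square root.*

Section 4 writes out (2) in all seventeen cases. Parts (a) and (b) thereby give the full classification in [KPS, Theorems 2–5]. Part (c) replaces the construction algorithm of that paper.

## 2. Earlier proofs, and what is new

There are three known routes to this classification.

1. **Coxeter functors.** The proof in [KPS] passes to locally scalar graph representations and invokes the Hilbert space Gabriel theorem of Kruglyak and Roiter [KR]. It then follows the parameters through up to fourteen functors per case. The functors can also be applied directly to the algebras, and Grushevoy and Yusenko [GY] rederived the lists in that way. This is the most elementary earlier route that I know.
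2. **Horn's inequalities.** As remarked in [KPS], one can combine the solution of Horn's problem (see [F], and [MPW] for a recent elementary approach) with Crawley-Boevey's solution of the additive Deligne–Simpson problem [CB].
3. **Quiver stability.** King's theorem [Ki] turns the question into one about stable quiver representations; see [WY]. The work of Schofield [S] and Derksen–Weyman [DW] then describes the cone of admissible weights and its facets.

The contribution here is a direct proof that uses none of these results. It needs no functors, Weyl group, invariant theory or Schubert calculus. Its only case check consists of adding small integers.

The main new step is in Section 6. The space of parameters with $x(d)=0$ has dimension $N-1$, and there are only $N-1$ possible walls. The set of admissible parameters is therefore forced to be a single orthant. No inequality has to be proved individually, and one test point determines all the signs.

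Several ingredients are familiar ideas, proved here from scratch. The bilinear form below is the Euler form of the star quiver, and $\rho$ is Schofield's canonical weight [S]. Rule (2) is a concrete counterpart of the description of facets in [DW]. Lemma 2 is a matrix form of the usual argument on maps between stable objects. Lemma 5 minimizes the norm square of a moment map, as in Kirwan [Kw]. The link between walls and reducible triples is standard in Horn's problem. Constructing rigid solutions from flags goes back to [CB] and Gleizer [G], and the finite-dimensionality of the algebras is proved in [VMS].

## 3. Roots and uniqueness

On $L$ define
$$\langle e,f\rangle=|e|\,|f|-\sum_i\sum_{j<k}e_{ij}f_{ik},\qquad q(e)=\langle e,e\rangle=\tfrac12\Big(\sum e_{ij}^2-|e|^2\Big).$$
Roots are the types with $q=1$. The definition of $\rho$ reads
$$\rho(e)=\langle d,e\rangle-\langle e,d\rangle .\tag{3}$$

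**Lemma 1.** *The form $q$ is positive definite, so $q\ge1$ on $L\setminus\{0\}$. The entries in any row of a root differ by at most $1$. The roots are given by (1).*

*Proof.* Put $n=|e|$. Cauchy–Schwarz gives $2q(e)\ge(\sum1/p_i-1)n^2$, and if $n=0$ then $2q(e)=\sum e_{ij}^2$. This proves definiteness. If two entries in a row of a root differed by at least $2$, moving a unit from the larger to the smaller would lower $q$ below $1$.

Let $e$ be a root. In types $A$ and $D$ we have $\sum e_{ij}^2\ge n^2+n$. Hence $n\le2$, and we get one of the first two patterns. In type $E$, pad with zeros so that $p=(3,5,2)$. Then $2\ge n^2/30$, so $n\le7$. Rows that are as equal as possible give the patterns (1), with $q=1$, for $n\le6$. For $n=7$ they give $(322,22111,43)$, with $q=2$. ∎

Call $x$ **ordered** if its rows are weakly decreasing, and **strict** if they are strictly decreasing.

**Lemma 2.** *Let $x$ be ordered, and let $A,B$ be $x$-triples of types $e,f$ with $S_A\ge0\ge S_B$. Then the space of intertwiners from $A$ to $B$ has dimension at least $\langle e,f\rangle$.*

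*Proof.* Let $P_{ij}$ and $Q_{ik}$ be the projections of $A$ and $B$. The linear maps $T$ satisfying
$$Q_{ik}TP_{ij}=0\qquad\text{for all } i \text{ and all } j<k \tag{4}$$
form a space of dimension at least $\langle e,f\rangle$. For any such $T$, in the Hilbert–Schmidt norm,
$$0\ \ge\ \operatorname{tr}(T^*S_BT)-\operatorname{tr}(TS_AT^*)=\sum_{i,j,k}(x_{ik}-x_{ij})\,\|Q_{ik}TP_{ij}\|^2 .$$
By (4), every term on the right is nonnegative. So every term vanishes, which says that $B_iT=TA_i$. ∎

Combined with Schur's lemma, this has two consequences for finite-dimensional triples with $x$ ordered.

- *The type $e$ of an irreducible triple with scalar sum is a root.* Shift $A_3$ to make the sum zero and take $B=A$. Then $q(e)\le1$.
- *Two irreducible solutions of the same type $e$ are unitarily equivalent.* Since $\langle e,e\rangle=1$, there is a nonzero intertwiner, and it is a multiple of a unitary.

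The next lemma completes the proof of (a).

**Lemma 3.** *Every irreducible solution is finite-dimensional.*

*Proof.* It suffices to show that $A_1$ and $A_3$ generate a finite-dimensional algebra. In type $A$, this algebra is generated by one operator with finite spectrum. In type $D$, it is generated by two Hermitian involutions $s,t$. Then $st+ts$ is central, hence scalar, so $1,s,t,st$ span it.

In type $E$, each of $A_1^3$, $A_3^2$, $(A_1+A_3)^5$ is a linear combination of shorter words. So it suffices to show that all long words vanish in the graded algebra
$$\Lambda=\mathbb C\langle a,c\rangle/(a^3,\ c^2,\ (a+c)^5).$$
Let $u,v$ be left multiplication by $ca$, $ca^2$ on $c\Lambda$. Expanding $c(a+c)^kc=0$ for $k=5,6,7$ gives
$$u^3+v^2=0,\qquad u^2v+uvu+vu^2=0,\qquad u^4+uv^2+vuv+v^2u=0 .$$
Thus $z=u^3=-v^2$ commutes with $u$ and $v$, and the third relation says $vuv=zu$. Multiplying the second on the left by $v$ now gives $vu^2v=0$. Hence $z^3=uv(vu^2v)v=0$.

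A word of length $6$ in $u,v$ contains $u^3$, $v^2$, $vuv$ or $vu^2v$, so it is a multiple of $z$. Words of length $18$ therefore vanish. Finally, every nonzero word of $\Lambda$ containing $c$ has the form $a^i\,w(u,v)\,ca^j$ with $i,j\le2$, so its length is bounded. ∎

## 4. The seventeen systems

Let $d$ be a root without zero entries, and put $n=|d|$. Call an unordered splitting $d=e+f$ into two roots **essential** if $\rho(e)=\pm1$. Since $\rho(d)=0$, the two parts give the same inequality (2) when $x(d)=0$.

**Lemma 4.** *There are exactly $N-1$ essential splittings of $d$, namely those in the table below.*

*Proof.* We may assume $r=|e|\le n/2$. Write $e=J_1/J_2/J_3$, where the word $J_i$ contains the index $j$ exactly $e_{ij}$ times. Comparing the patterns (1) shows that $e$ and $d-e$ are both roots precisely in the following cases.

- $r\le2$, and in each row $e$ selects $r$ distinct indices with the largest possible multiplicities $d_{ij}$.
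- $r=3$, $n=6$, and $e=123/J/112$ or $123/J/122$. Here $J$ consists of the index of multiplicity $2$ and two other distinct indices.

For each candidate, add the selected entries of $\rho$ and keep the sums equal to $\pm1$. When $r=n/2$, keep only one of $e$ and $d-e$. The table records the result.

For example, the candidates in row $E_8.1$ are $2/j/2$, $\ 3/j/2$ and $23/jk/12$. Their sums are $\rho_{2j}-1$, $\ \rho_{2j}-5$ and $\rho_{2j}+\rho_{2k}-1$. These equal $\pm1$ in two, one and four cases respectively. ∎

| Case | $d$ | $\rho$ | $\rho(e)=1$, giving $x(e)>0$ | $\rho(e)=-1$, giving $x(e)<0$ |
|---|---|---|---|---|
| $D_4$ | 11, 11, 11 | 1,−1; 1,−1; 1,−1 | 1/1/2, 1/2/1, 2/1/1 | |
| $E_6.1$ | 111, 111, 12 | 2,0,−2; 2,0,−2; 2,−1 | 1/2/2, 2/1/2 | 1/3/2, 2/2/2, 3/1/2 |
| $E_6.2$ | 111, 111, 21 | 2,0,−2; 2,0,−2; 1,−2 | 1/3/1, 2/2/1, 3/1/1 | 2/3/1, 3/2/1 |
| $E_7.1$ | 112, 1111, 22 | 3,1,−2; 3,1,−1,−3; 2,−2 | 3/2/1, 13/14/12, 13/23/12 | 3/3/1, 3/1/2, 13/24/12 |
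| $E_7.2$ | 211, 1111, 22 | 2,−1,−3; 3,1,−1,−3; 2,−2 | 1/4/1, 1/2/2, 13/13/12 | 1/3/2, 13/14/12, 13/23/12 |
| $E_7.3$ | 121, 1111, 22 | 3,0,−3; 3,1,−1,−3; 2,−2 | 2/3/1, 2/1/2, 23/12/12 | 2/4/1, 2/2/2, 23/13/12 |
| $E_8.1$ | 122, 11111, 23 | 4,1,−3; 4,2,0,−2,−4; 3,−2 | 2/2/2, 23/14/12, 23/23/12 | 2/3/2, 3/1/2, 23/15/12, 23/24/12 |
| $E_8.2$ | 221, 11111, 32 | 3,−1,−4; 4,2,0,−2,−4; 2,−3 | 1/5/1, 2/3/1, 12/15/12, 12/24/12 | 2/4/1, 12/25/12, 12/34/12 |
| $E_8.3$ | 222, 11112, 33 | 4,0,−4; 5,3,1,−1,−4; 3,−3 | 13/15/12, 12/35/12, 123/245/112 | 2/5/1, 13/25/12, 12/45/12, 123/345/112 |
| $E_8.4$ | 222, 21111, 33 | 4,0,−4; 4,1,−1,−3,−5; 3,−3 | 2/1/2, 23/12/12, 13/14/12, 123/135/112 | 23/13/12, 13/15/12, 123/145/112 |
| $E_8.5$ | 222, 11121, 33 | 4,0,−4; 5,3,1,−2,−5; 3,−3 | 2/4/1, 13/24/12, 123/145/112 | 1/4/2, 23/14/12, 13/34/12, 123/245/112 |
| $E_8.6$ | 222, 12111, 33 | 4,0,−4; 5,2,−1,−3,−5; 3,−3 | 3/2/1, 13/23/12, 12/25/12, 123/234/112 | 2/2/2, 13/24/12, 123/235/112 |
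| $E_8.7$ | 222, 11211, 33 | 4,0,−4; 5,3,0,−3,−5; 3,−3 | 1/3/2, 23/13/12, 12/34/12, 123/235/112 | 3/3/1, 23/23/12, 12/35/12 |
| $E_8.8$ | 212, 11111, 23 | 3,0,−3; 4,2,0,−2,−4; 3,−2 | 1/3/2, 13/15/12, 13/24/12 | 1/4/2, 3/1/2, 13/25/12, 13/34/12 |
| $E_8.9$ | 212, 11111, 32 | 3,0,−3; 4,2,0,−2,−4; 2,−3 | 1/5/1, 3/2/1, 13/14/12, 13/23/12 | 3/3/1, 13/15/12, 13/24/12 |
| $E_8.10$ | 122, 11111, 32 | 4,1,−3; 4,2,0,−2,−4; 2,−3 | 2/4/1, 3/2/1, 23/13/12 | 2/5/1, 3/3/1, 23/14/12, 23/23/12 |
| $E_8.11$ | 221, 11111, 23 | 3,−1,−4; 4,2,0,−2,−4; 3,−2 | 1/3/2, 2/1/2, 12/25/12, 12/34/12 | 1/4/2, 2/2/2, 12/35/12 |

**Comparison with [KPS].** The cases are numbered as in that paper. Its generalized dimension is $n$, followed by each row of $d$ with the last entry deleted and the order reversed. In its parameters, with $\delta=\delta_1$,
$$x(J_1/J_2/J_3)=\sum_{j\in J_1}\alpha_j+\sum_{j\in J_2}\beta_j+\sum_{j\in J_3}\delta_j-r\gamma ,$$
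where indices are counted with repetition. For instance, the entry $23/14/12$ in row $E_8.1$ says $\alpha_2+\beta_1+\beta_4+\delta>2\gamma$.

The equation in each case of [KPS] is $x(d)=0$. Its inequalities are those of the table, up to positive factors and added multiples of $x(d)$. For instance, its inequality
$$5\gamma+\beta_1+\beta_3+\beta_4>2\delta+3\alpha_1+3\alpha_2+4\beta_2$$
in case $E_8.2$ is $x(d)-5\,x(12/25/12)>0$.

## 5. A solution or an obstruction

Let $x$ be strict, and let $d$ be any type with $x(d)=0$. An **obstruction** is an $x$-triple with positive semidefinite sum whose type $e$ is a root satisfying $|e|<|d|$ and $\langle e,d\rangle>0$.

**Lemma 5.** *An irreducible solution of type $d$ exists if and only if there is no obstruction.*

*Proof.* If both existed, Lemma 2 would give a nonzero intertwiner from the obstruction to the solution. Its image would be a proper invariant subspace, which is impossible.

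To show that one of them exists, let $A$ minimize $\operatorname{tr}S_A^2$ on the compact set of $x$-triples of type $d$ on $H=\mathbb C^{|d|}$. Write $S=S_A$, so that $\operatorname{tr}S=0$. Vary $A_i$ to $\exp(tK_i)A_i\exp(-tK_i)$ with $K_i$ skew-Hermitian. The first derivative of $\operatorname{tr}S^2$ is $2\sum_i\operatorname{tr}(K_i[A_i,S])$, so $S$ commutes with every $A_i$. If $A$ is irreducible, then $S$ is scalar, hence zero, and we are done.

Suppose $A$ is reducible. Split $H=H_+\oplus H_-$ into the spectral subspaces on which $S\ge0$ and $S<0$. Both are invariant, and $H_+\neq0$. Let $d=d^++d^-$ be the corresponding multiplicities. We claim that
$$\langle d^+,d^-\rangle\ge0. \tag{5}$$

Consider triples of maps $X_i:H_+\to H_-$ with $X_i=\sum_{j<k}P_{ik}X_iP_{ij}$. They form a complex vector space of dimension $\sum_i\sum_{j<k}d^+_{ij}d^-_{ik}$. If (5) fails, this exceeds $\dim\operatorname{Hom}(H_+,H_-)$. So some nonzero triple satisfies $\sum_i[X_i,A_i]=0$.

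Take $K_i=X_i-X_i^*$. Then $S'(0)=0$, and
$$(\operatorname{tr}S^2)''(0)=2\sum_i\operatorname{tr}\big(S\,[K_i,[K_i,A_i]]\big)
=-4\sum_i\sum_{u,v}(s_u-s_v)(a_u-a_v)\,|(X_i)_{vu}|^2 .$$
For each $i$, the vectors $u$ and $v$ run through orthonormal bases of $H_+$ and $H_-$ consisting of common eigenvectors of $S$ and $A_i$. The letters $s$ and $a$ denote their eigenvalues. Always $s_u>s_v$, and $a_u>a_v$ whenever $(X_i)_{vu}\ne0$. So the second derivative is negative, contradicting minimality. This proves (5).

Hence $\langle d^+,d\rangle\ge q(d^+)>0$, so some irreducible summand of $H_+$ has a type $e$ with $\langle e,d\rangle>0$. On this summand $S$ is a nonnegative scalar, so $e$ is a root. Also $|e|<|d|$, because $A$ is reducible. This summand is an obstruction. ∎

For a type $d$, let $\Omega(d)$ be the set of strict $x$ that admit an irreducible $x$-triple of type $d$ with scalar sum. The scalar is necessarily $x(d)/|d|$.

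**Corollary 6.** *Each $\Omega(d)$ is open. If $d$ is a root without zero entries, then $\rho\in\Omega(d)$.*

*Proof.* Subtract $x(d)/|d|$ from the third row of $x$ and apply Lemma 5. The existence of an obstruction is a closed condition on $x$, because there are finitely many roots and the projections range over compact sets. So $\Omega(d)$ is open.

The array $\rho$ is strict, and $\rho(d)=0$. An obstruction of type $e$ at $x=\rho$ would have trace $\rho(e)\ge0$. But (3) gives
$$\rho(e)=q(d)+q(e)-q(d-e)-2\langle e,d\rangle\le 1+1-1-2<0. \qquad\blacksquare$$

## 6. Proof of (b)

Fix a root $d$ without zero entries. Taking traces shows that $x(d)=0$ is necessary.

Adding constants with sum zero to the three rows of $x$ does not change the problem. We may therefore regard $x$ as a real linear functional on $L$. Put
$$V=\{x:\ x(d)=0\},\qquad \Omega=\Omega(d)\cap V .$$
Then $\dim V=N-1$. All topological terms below refer to $V$. By Corollary 6, $\Omega$ is open and contains $\rho$. By compactness, every point of $\overline\Omega$ is ordered and admits a solution of type $d$.

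The $N-1$ essential splittings define hyperplanes $x(e)=0$ in $V$, which we call **walls**. They cut $V$ into open convex **regions**. Let $R$ be the region defined by (2); it contains $\rho$. We must prove that $\Omega=R$.

Regard $q$ as a squared Euclidean length. Let $Z$ be the set of $x\in V$ that vanish on three linearly independent unit vectors of $L$. It is a finite union of subspaces of codimension at least $2$ in $V$.

**Step 1. Every $x\in\partial\Omega\setminus Z$ lies on a wall.**

Take a solution of type $d$ at $x$. It is reducible. For strict $x$ this holds because $x\notin\Omega$. If instead $x_{ij}=x_{i,j+1}$, merging the two projections gives the same operators a type that has a zero and an entry at least $2$ in one row. That type is not a root, so again the solution is reducible.

Decompose the solution into irreducible ones, with types $e_1+\dots+e_m=d$. If entries of a row of $x$ coincide, distribute their multiplicities among the summands in any compatible way. Each $e_t$ is a root with $x(e_t)=0$. At least one of them, say $e$, makes an acute angle with their sum $d$. Then $f=d-e$ satisfies $0<q(f)<2$, so $f$ is a root.

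The unit vectors $\pm e,\pm f,\pm d$ form a regular hexagon. Distinct points of $L$ are at distance at least $1$, so the plane of this hexagon contains no other unit vector of $L$. Since $x\notin Z$, these six are the only unit vectors of $L$ on which $x$ vanishes. This has two consequences.

- *The array $x$ is strict.* Otherwise it would vanish on a unit vector $\varepsilon$ whose only nonzero entries are $1,-1$ in one row. But $|\varepsilon|=0$, so $\varepsilon$ is none of the six.
- *There are exactly two summands, of types $e$ and $f$.* Indeed, each $e_t$ is $e$ or $f$, and these two vectors are linearly independent.

The two summands are therefore inequivalent. Lemma 2 gives $\langle e,f\rangle\le0$ and $\langle f,e\rangle\le0$. These integers add up to $q(d)-q(e)-q(f)=-1$. Hence
$$\rho(e)=\langle f,e\rangle-\langle e,f\rangle=\pm1,$$
and $x$ lies on a wall.

**Step 2. $R\setminus Z\subset\Omega\subset R$.**

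For each region $U$, the set $U\setminus Z$ is connected, and by Step 1 it misses $\partial\Omega$. So it is either contained in $\Omega$ or disjoint from $\Omega$. Call $U$ **occupied** in the first case. The region $R$ is occupied, because $\Omega$ contains a neighbourhood of $\rho$.

The closure of an occupied region lies in the cone $\mathcal C$ of ordered points of $V$. This cone contains no line through the origin. Indeed, if $x$ and $-x$ are both ordered, then the rows of $x$ are constant, and $x(d)=0$ makes $x$ the zero functional.

The intersection of all the walls is a subspace contained in $\overline R\subset\mathcal C$, so it is zero. Thus the $N-1$ linear forms defining the walls are coordinates on $V$, and the regions are the orthants. The closures of two different orthants together contain a whole coordinate axis. So $R$ is the only occupied region.

Consequently a dense subset of the open set $\Omega$ lies in $R$. Hence $\Omega$ lies in the interior of $\overline R$, which is $R$.

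**Step 3. $R\subset\Omega$.**

Let $x\in R$. It is an interior point of $\mathcal C$, so it is strict. It lies in $\overline\Omega$, so it admits a solution of type $d$.

Suppose this solution is reducible. Since $\langle d,d\rangle=1$, some irreducible summand has a type $e$ with $\langle e,d\rangle>0$. Here $e$ is a root, $|e|<|d|$, $x(e)=0$ and $x\in\Omega(e)$.

The distinct roots $e$ and $d$ are not proportional, and $\Omega(e)$ is open. So we can move $x$ slightly to a point
$$y\in(R\setminus Z)\cap\Omega(e)\quad\text{with}\quad y(e)>0 .$$
The $y$-triple of type $e$ with scalar sum $y(e)/|e|$ is then an obstruction at $y$. But $y\in\Omega$ by Step 2, which contradicts Lemma 5. So the solution is irreducible, and $x\in\Omega$. ∎

## 7. Proof of (c)

Let $x\in\Omega$ and $n=|d|$. The construction is as follows.

1. Choose three generic flags $0=F_{i0}\subset F_{i1}\subset\dots\subset F_{ip_i}=\mathbb C^n$ with $\dim F_{ij}/F_{i,j-1}=d_{ij}$.
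2. Solve for $B_1,B_2,B_3$ the linear system $(B_i-x_{ij})F_{ij}\subset F_{i,j-1}$, $\ B_1+B_2+B_3=0$.
3. Solve for $G$ the linear system $GB_i=B_i^*G$, $\ \operatorname{tr}G=1$.

We show that both systems have unique solutions, that $G$ is positive definite, and that $(G^{1/2}B_iG^{-1/2})_i$ is the required triple.

Let $A$ be the irreducible solution given by (b), and put $F^0_{ij}=\operatorname{im}(P_{i1}+\dots+P_{ij})$. A matrix preserving these flags satisfies (4) with $Q=P$. By the proof of Lemma 2 it commutes with $A$, so it is scalar. Thus the $GL_n$-orbit of $F^0$ has dimension $n^2-1$. The irreducible variety of all such flag triples also has dimension
$$\sum_i\sum_{j<k}d_{ij}d_{ik}=n^2-q(d)=n^2-1 .$$
So the orbit is open and dense, and a generic triple of flags is $gF^0$ for some $g\in GL_n$. Then $B_i=gA_ig^{-1}$ solves the first system.

For uniqueness, let $\mathfrak n_i$ be the space of matrices mapping each $F_{ij}$ into $F_{i,j-1}$. Under the trace pairing, the annihilator of $\sum\mathfrak n_i$ consists of the matrices preserving all three flags, that is, of the scalars. Hence $\dim\sum\mathfrak n_i=n^2-1=\sum\dim\mathfrak n_i$. The sum is therefore direct, so the homogeneous system has only the zero solution.

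Finally, $GB_i=B_i^*G$ says that $g^*Gg$ commutes with every $A_i$. So $g^*Gg$ is scalar, and $\operatorname{tr}G=1$ determines this scalar and makes it positive. Then $G^{1/2}g$ is a multiple of a unitary, and $(G^{1/2}B_iG^{-1/2})_i$ is unitarily equivalent to $A$. ∎
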